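\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\half}{{\textstyle \frac{1}{2}}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spec}{\mathbf{Spec}}
\newcommand{\ess}{\mathbf{Spec}_{\mathrm{ess}}}
\newcommand{\Dcb}{\Delta_{\mathrm{cb}}}
\newcommand{\ten}{\otimes}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ketbra}[1]{\ket{#1}\bra{#1}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathbf{tr}}
\newcommand{\qed}{\penalty10000\hfill$\Box$\par\goodbreak\medskip}
\newcommand{\proof}{\medskip\noindent{\it Proof:} }
\newcommand{\definition}{\par\medskip\noindent{\bf Definition.} }

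\begin{document}

\title{The Heisenberg Principle for Every Observable\\ and Decoherence for Every State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove three sharp limits on quantum measurement.
The first gives, for every bounded observable, the exact minimum of the
diamond-norm disturbance caused by an unbiased measurement with given added
variance. It strictly exceeds Janssens' bound as soon as the observable has
three or more values. The second bounds the coherence that survives in an
arbitrary superposition of eigenvectors, in terms of the added variance and the
eigenvalue gap alone. The third bounds this coherence in terms of the measurement
infidelity, and allows the measurement to be destructive.
\end{abstract}

\section{Introduction}

An apparatus that measures an observable $A$ disturbs the system, and it
destroys coherence between the eigenspaces of $A$. Janssens \cite{Ja} bounded
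both effects by state-independent figures of merit, which we recall in section
\ref{trans}. If $2d$ is the diameter of the spectrum of $A$, his Theorem 4 says
that the maximal added variance $\Sigma^2$ and the maximal disturbance $\Delta$
of an unbiased measurement obey
\begin{equation}\label{old1}
\Delta \geq \frac12 - \frac{\Sigma}{2\sqrt{d^2+\Sigma^2}}\,.
\end{equation}
His Theorem 6 and Corollary 7 concern a superposition of two eigenvectors whose
eigenvalues differ by $g$. They bound the surviving coherence $C$ by
\begin{equation}\label{old2}
C \leq \frac{\Sigma}{\sqrt{g^2+4\Sigma^2}}
\qquad\mbox{and}\qquad
C \leq \sqrt{\delta(1-\delta)}\,,
\end{equation}
the latter for nondestructive measurements of infidelity $\delta \leq \half$.

These inequalities are attained on a qubit, but each sees only two points of the
spectrum. Thus (\ref{old1}) never forces $\Delta$ above $\half$, and
(\ref{old2}) does not apply to superpositions of many eigenvectors.
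We remove these restrictions.
\begin{itemize}
\item[I] \emph{The Heisenberg principle for every observable.}
The least disturbance in diamond norm is exactly $1-1/N$, where $N$ is the value
of a linear program that depends only on $\Sigma$ and the spectrum of $A$.
One consequence is $\Sigma \geq (1-\Delta)\,|\spec(A)|/2\pi$, where $|\cdot|$ is
Lebesgue measure. The constant $2\pi$ is optimal.
\item[II] \emph{Collapse of every state, for unbiased measurement.}
For any number of eigenvalues at least $g$ apart, $C \leq \Gamma(\pi\Sigma/g)$.
The elementary function $\Gamma$, given in (\ref{gamma}), is optimal at every
value of its argument.
\item[III] \emph{Collapse of every state, for general measurement.}
For $n$ branches with $n$ even, $C \leq 2(1-1/n)\sqrt{\delta(1-\delta)}$, and
equality occurs. The measurement may be destructive.
\end{itemize}

Much has been done on the Heisenberg principle since \cite{Ja}.
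Kretschmann, Schlingemann and Werner \cite{KSW} gave dimension-free estimates for
general channels. The closest result to I is that of Hashagen and Wolf
\cite{HW}, who found the exact trade-off between $\delta$ and the disturbance for
von Neumann measurements with finitely many outcomes. Their optimal instruments
require an error measure that is invariant under permutation of the outcomes,
which $\Sigma$ is not. They also give semidefinite programs in finite dimension,
for a fixed finite set of outcomes. Average fidelities are optimized in
\cite{Ba, OSU}. Picozzi \cite{Pi} recently showed, in finite dimension, that
diamond-norm error and worst-case entanglement infidelity have the same minimum
over all recovery operations. The same coincidence is visible in our proof of I,
though we do not use his theorem.

Less is known about decoherence. The bound of Janssens and Maassen \cite{JM} is
again for two branches. Renes and Scholz \cite{RS} (see also \cite{RSH}) treat
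all states in finite dimension. They show that a device with diamond-norm error
$\varepsilon \geq \delta$ lies within $\sqrt{2\varepsilon}$ of an ideal
measurement followed by a preparation. This gives
$C \leq 2\sqrt{2\varepsilon}$, which III improves. We know of no earlier sharp
bound on $C$ for more than two branches.

Statement I is the subject of section \ref{Heis}, and II and III that of section
\ref{collapse}. The optimal measurements are constructed in section \ref{sharp}.

\section{Information Transfer}\label{trans}

Let $A$ be a bounded Hermitian operator on a separable Hilbert space $\CH$.
In \cite{Ja}, a measurement is a normal unital completely positive map
$B(\CH)\ten\mathcal{B} \to B(\CH)$, together with a pointer in the algebra
$\mathcal{B}$. We work with its Stinespring form.

\definition An \emph{information transfer} consists of an isometry
$V:\CH\to\CH\ten\CE$ and a self-adjoint \emph{pointer} $B$ on the ancilla space
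$\CE$. Its action on the system is $R^*(\rho) := \tr_{\CE}(V\rho V^\dag)$.
\medskip

We write $B$ for $\one\ten B$. Inner products are linear in the second argument,
and $D(\rho,\tau) := \half\tr|\rho-\tau|$ is the trace distance. It equals the
supremum of $\tr((\rho-\tau)P)$ over all projections $P$.

\subsection{Infidelity, Added Variance and Disturbance}

The \emph{measurement infidelity} of a transfer is
\[
\delta := \sup_S \|V^\dag \one_S(B) V - \one_S(A)\|\,,
\]
with $S$ ranging over the Borel sets. The transfer is \emph{unbiased} if $BV$ is
bounded and everywhere defined, and $V^\dag BV = A$. The noise operator
$Z := BV - VA$ then satisfies
\[
V^\dag Z = 0\,, \qquad Z^\dag Z = (BV)^\dag BV - A^2\,.
\]
Hence $\|Z\|^2$ is the \emph{maximal added variance} of \cite{Ja}.

\definition For $\Sigma>0$, a \emph{$\Sigma$-measurement} of $A$ is an unbiased
transfer with $\|Z\|\leq\Sigma$.
\medskip

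The two terms of $(B-w)V = V(A-w)+Z$ have orthogonal ranges. So for a
$\Sigma$-measurement, a unit vector $\psi$ and $w\in\C$,
\begin{equation}\label{pyth}
\|(B-w)V\psi\|^2 \leq \|(A-w)\psi\|^2 + \Sigma^2\,.
\end{equation}

The \emph{maximal disturbance} is $\Delta := \sup_\rho D(R^*(\rho),\rho)$.
Adjoining an idle reference system $\ell^2$ turns a $\Sigma$-measurement of $A$
into one of $A\ten\one$. We denote the maximal disturbance of the latter by
$\Dcb$. It is half the diamond norm of $R^*-\mathit{Id}$, and $\Dcb\geq\Delta$.

\subsection{Bounded Pointers}\label{bounded}

The theorems of \cite{Ja} are stated for bounded pointers. Allowing unbounded
ones changes none of the optimal values below, for the following reason.

Given a $\Sigma$-measurement, put $B_L := B\one_{[-L,L]}(B)$ and
$E := A - V^\dag B_L V$. Then $\|E\|\leq\|BV\|^2/L$. Fix $\epsilon\in(0,1)$. With
probability $1-\epsilon$, apply $V$ and use the pointer $B_L$. With probability
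$\epsilon$, swap the system into the ancilla and use the pointer
$A_L := A+(1-\epsilon)E/\epsilon$. This transfer is unbiased. Its second moment
is at most $(1-\epsilon)(A^2+\Sigma^2)+\epsilon A_L^2$, which is below
$A^2+\Sigma^2$ for large $L$. It is thus a $\Sigma$-measurement with bounded
pointer, and its output states lie within $\epsilon$ of the original ones.

\section{The Heisenberg Principle}\label{Heis}

A von Neumann measurement with $n$ outcomes has disturbance $1-1/n$.
The same formula turns out to hold for the best $\Sigma$-measurement, once $n$
is replaced by a suitable count of the levels that can be resolved.

\subsection{The Number of Resolved Levels}

\definition Let $K\subset\R$ be compact and nonempty. A finite positive measure
$\mu$ on $\R$ is \emph{admissible} for $K$ if
\begin{equation}\label{adm}
\big(|a-w|^2+\Sigma^2\big)\int\frac{\mu(db)}{|b-w|^2} \geq 1
\qquad\mbox{for all } a\in K,\ w\in\C\setminus\R\,.
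\end{equation}
The \emph{number of resolved levels} $N(K,\Sigma)$ is the infimum of $\mu(\R)$
over all admissible $\mu$.
\medskip

Both the objective and the constraints are linear in $\mu$.
Write $K_\epsilon$ for the closed $\epsilon$-neighbourhood of $K$.

\begin{lemma}\label{levels}
The infimum is attained, and for every $\epsilon>0$,
\[
\frac{\Sigma\,|K_\epsilon|}{\pi(2\Sigma^2+\epsilon^2)}
\leq N(K,\Sigma) \leq
\frac{\pi\,|K_\epsilon|}{8\Sigma\arctan^2(\epsilon/\Sigma)}\,.
\]
\end{lemma}
\proof For $u\in K_\epsilon$ and $w=u+i\Sigma$, the integral in (\ref{adm}) is
at least $1/(2\Sigma^2+\epsilon^2)$. Its integral over all $u\in\R$ is
$\pi\mu(\R)/\Sigma$. This gives the lower bound.

The function $\ell(x) := \sqrt{2\Sigma^3/\pi}\,(x^2+\Sigma^2)^{-1}$ is the square
root of a probability density with mean $0$ and variance $\Sigma^2$.
For $a\in K$, Cauchy-Schwarz with the weight $|b-w|^2$ gives
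\[
\frac{8\Sigma}{\pi}\arctan^2\frac{\epsilon}{\Sigma}
= \Big(\int_{a-\epsilon}^{a+\epsilon}\ell(b-a)\,db\Big)^2
\leq \big(|a-w|^2+\Sigma^2\big)\int_{K_\epsilon}\frac{db}{|b-w|^2}\,.
\]
So Lebesgue measure on $K_\epsilon$, divided by the left hand side, is admissible.

Finally, $b\mapsto|b-w|^{-2}$ lies in $C_0(\R)$. A weak-$*$ limit point of a
minimizing sequence is therefore admissible, and its mass is at most
$N(K,\Sigma)$. \qed

\noindent The weight is borrowed from Hardy's proof \cite{Ha} of Carlson's
inequality \cite{Ca}, for which $\ell$ is extremal. Taking $\epsilon=\Sigma$ shows
that $N(K,\Sigma)$ is comparable to the number of intervals of length $\Sigma$
needed to cover $K$.

\subsection{Heisenberg Principle for an Arbitrary Observable}

Recall that $\ess(A)$ is the spectrum with the isolated eigenvalues of finite
multiplicity removed.

\begin{theorem}\label{HP}
Every $\Sigma$-measurement of $A$ satisfies
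\begin{equation}\label{hp1}
\Dcb \geq 1-\frac{1}{N(\spec(A),\Sigma)}\,,
\end{equation}
and, if $\CH$ is infinite dimensional,
\begin{equation}\label{hp2}
\Delta \geq 1-\frac{1}{N(\ess(A),\Sigma)}\,.
\end{equation}
For every $A$ and every $\Sigma>0$, some $\Sigma$-measurement gives equality in
(\ref{hp1}). If $\spec(A)=\ess(A)$, it gives equality in (\ref{hp2}) as well.
\end{theorem}
\proof Equality is treated in section \ref{sharp}. Since
$\ess(A\ten\one)=\spec(A)$, it suffices to prove (\ref{hp2}). We may assume
$\Delta<1$, and we must find an admissible measure of mass at most $1/(1-\Delta)$.

For $\chi,\psi\in\CH$, put $V_{\chi,\psi} := (\bra{\chi}\ten\one)V\psi\in\CE$.
Every unit vector satisfies
\[
\|V_{\psi,\psi}\|^2 = \inp{\psi}{R^*(\ketbra{\psi})\psi} \geq 1-\Delta\,.
\]
Let $\psi_1,\dots,\psi_n$ be orthonormal, and write
$V_{jk} := V_{\psi_j,\psi_k}$. Insert $\psi = n^{-1/2}\sum_k e^{i\alpha_k}\psi_k$
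and average over independent uniform phases $\alpha_k$. This yields
\begin{equation}\label{phase}
n^2(1-\Delta) \leq \Big\|\sum_k V_{kk}\Big\|^2 + \sum_{j\neq k}\|V_{jk}\|^2\,.
\end{equation}
The last sum is at most $n$, by Bessel's inequality.

For each $a\in\ess(A)$, choose an orthonormal sequence $\psi^a_k$, with $\psi^a_k$
in the spectral subspace of $A$ for $(a-1/k,a+1/k)$. By the Banach-Saks theorem,
we may pass to a subsequence for which the Ces\`aro means of
$V_{\psi^a_k,\psi^a_k}$ converge in norm to some $\zeta_a\in\CE$.

Consider a convex combination $\sum_i\lambda_i\zeta_{a_i}$ with distinct $a_i$.
After finitely many terms are dropped, the sequences $\psi^{a_i}_k$ are mutually
orthogonal. Apply (\ref{phase}) to the family made of the first
$\lfloor\lambda_i m\rfloor$ remaining terms of each, and let $m\to\infty$.
We find $\|\sum_i\lambda_i\zeta_{a_i}\|^2\geq1-\Delta$.

Let $\zeta$ be the element of least norm in the closed convex hull of the
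$\zeta_a$. Then $\|\zeta\|^2\geq1-\Delta$, and
$\mathrm{Re}\inp{\zeta}{\zeta_a}\geq\|\zeta\|^2$ for all $a$.
Put $\eta := \zeta/\|\zeta\|^2$ and $\mu(S) := \inp{\eta}{\one_S(B)\eta}$, so that
$\mu(\R)\leq1/(1-\Delta)$. For nonreal $w$ and a unit vector $\psi$, (\ref{pyth})
gives
\begin{eqnarray*}
|\inp{\eta}{V_{\psi,\psi}}|^2
&=& |\inp{\psi\ten(B-\bar w)^{-1}\eta}{(B-w)V\psi}|^2\\
&\leq& \big(\|(A-w)\psi\|^2+\Sigma^2\big)\int\frac{\mu(db)}{|b-w|^2}\,.
\end{eqnarray*}
Take $\psi=\psi^a_k$ and let $k\to\infty$. Since
$\mathrm{Re}\inp{\eta}{\zeta_a}\geq1$, the left hand side has upper limit at least
$1$, while $\|(A-w)\psi^a_k\|\to|a-w|$. Hence $\mu$ is admissible. \qed

We now compare this with the earlier bound.

\begin{corollary}\label{strict}
Let $\spec(A)$ have diameter $2d>0$. The right hand side of (\ref{hp1}) equals
that of (\ref{old1}) if $\spec(A)$ has two points, and is strictly larger
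otherwise.
\end{corollary}
\proof After a translation, $K:=\spec(A)$ has end points $\pm d$.
Put $c := \sqrt{d^2+\Sigma^2}$. The claim is that
$N(K,\Sigma)\geq2c/(c+\Sigma)$, with equality exactly when $K=\{\pm d\}$.

Let $w$ have real part $u := c^2/d$ and modulus $r := c(c+\Sigma)/d>u$.
Then $2ur-r^2=c^2$, and $|d-w|^2+\Sigma^2 = 2u(r-d)$. With $y := b^2+r^2$, we have
\[
\frac{1}{|b-w|^2}+\frac{1}{|b+w|^2}
= \frac{2}{y+4u^2r^2/y-4u^2} \leq \frac{1}{2u(r-u)}\,,
\]
with equality only if $y=2ur$, that is, $b=\pm c$. Adding the constraints
(\ref{adm}) for $(d,w)$ and $(-d,-w)$ gives
\[
\mu(\R)\geq\frac{2(r-u)}{r-d}=\frac{2c}{c+\Sigma}\,.
\]
In case of equality, $\mu$ is supported on $\{\pm c\}$ and both constraints are
tight. So $\mu$ has mass $c/(c+\Sigma)$ at each of these two points.

For this $\mu$ and arbitrary $w\neq\pm c$, let $\Phi(a,w)$ be the left hand side of
(\ref{adm}). With $p_\pm := \half(1\pm d/c)$, we have
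$|d-w|^2+\Sigma^2 = p_+|c-w|^2+p_-|c+w|^2$. Setting $z := |c-w|^2/|c+w|^2$, we get
\[
\Phi(d,w) = \frac{c}{c+\Sigma}\Big(1+p_+z+\frac{p_-}{z}\Big)
\geq \frac{c}{c+\Sigma}\big(1+2\sqrt{p_+p_-}\big) = 1\,.
\]
By symmetry, $\mu$ is admissible for $\{\pm d\}$.

Moreover, $\Phi(d,w_0)=1$ at the real point $w_0\in(0,c)$ where
$z=\sqrt{p_-/p_+}$. The function $(c-x)^{-2}+(c+x)^{-2}$ increases strictly with
$|x|$ on $(-c,c)$, so $\Phi(td,tw_0)<1$ for $|t|<1$. By continuity, (\ref{adm})
fails for $a=td$ and some nonreal $w$. Thus $\mu$ is not admissible if $K$ contains
a third point. \qed

\subsection{Application: Position Measurement}

\begin{corollary}\label{leb}
Every $\Sigma$-measurement of $A$ satisfies
\[
\Sigma \geq (1-\Delta)\,\frac{|\spec(A)|}{2\pi}\,.
\]
If $|\spec(A)|>0$, the largest attainable value of $1-\Delta$ is asymptotic to
$2\pi\Sigma/|\spec(A)|$ as $\Sigma\downarrow0$.
\end{corollary}
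\proof We may assume $|\spec(A)|>0$. The spectrum and the essential spectrum differ
by a countable set. The inequality therefore follows from (\ref{hp2}) and the lower
bound of lemma \ref{levels}, with $\epsilon\downarrow0$. For the asymptotics, use
equality in (\ref{hp1}) and the upper bound of lemma \ref{levels}, with
$\epsilon=\sqrt{\Sigma}$. \qed

Take for $A$ the position on $L^2[0,L]$. The usual von Neumann model, with a
Gaussian pointer of variance $\Sigma^2$, multiplies $\rho(x,y)$ by
$e^{-(x-y)^2/8\Sigma^2}$. Testing on the constant wave function gives
$1-\Delta\leq\sqrt{8\pi}\,\Sigma/L$. For small $\Sigma$, this is a factor
$\sqrt{2/\pi}$ below the optimum. (Gaussian measurements are also suboptimal in the
estimation of coherent states, see \cite{Mi}.)

\subsection{Application: Spin Measurement}

Inequality (\ref{phase}) also bounds $\Delta$ itself in finite dimension.
Up to a shift, the following observable is a spin component.

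\begin{corollary}\label{spin}
Let $A=\mathrm{diag}(1,\dots,n)$. Every $\Sigma$-measurement of $A$ satisfies
\[
\Delta \geq 1-\frac{\Lambda(\Sigma)}{n}\,,\qquad
\Lambda(\Sigma) := \inf_{v>0}\frac{\pi(v^2+\Sigma^2)}{v\tanh\pi v}\,.
\]
For fixed $\Sigma$, the largest attainable value of $n(1-\Delta)$ tends to
$\Lambda(\Sigma)$ as $n\to\infty$.
\end{corollary}
\proof Apply (\ref{phase}) to the eigenbasis. Form the direct sum of $\CE$ with one
further copy of $\CE$ for each ordered pair $j\neq k$, and let $B$ act on every
summand. Let $\chi_k$ have component $V_{kk}$ in the first summand, $V_{jk}$ in
summand $(j,k)$ for each $j\neq k$, and zero elsewhere. The right hand side of
(\ref{phase}) is then $\|\sum_k\chi_k\|^2$.

For $w_k := k+iv$, (\ref{pyth}) gives $\|(B-w_k)\chi_k\|^2\leq v^2+\Sigma^2$.
By Cauchy-Schwarz,
\[
\Big\|\sum_k\chi_k\Big\|^2 \leq n(v^2+\Sigma^2)\,\Big\|\sum_k|B-w_k|^{-2}\Big\|\,.
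\]
The bound follows, because Poisson summation yields
\[
\sum_{k\in\Z}\frac{1}{(b-k)^2+v^2}
= \frac{\pi}{v}\sum_{l\in\Z}e^{-2\pi|l|v+2\pi ilb} \leq \frac{\pi}{v\tanh\pi v}\,,
\]
with equality at $b=0$.

Conversely, let $(\phi_k)_{k\in\Z}$ be the positive unit vector proportional to
$1/(k^2+v^2)$. The variance $\sum_k k^2\phi_k^2$ is continuous in $v$, with limits
$0$ and $\infty$. Choose $v$ so that it equals $\Sigma^2$. Then
\[
\Big(\sum_k\phi_k\Big)^2=(v^2+\Sigma^2)\sum_k\frac{1}{k^2+v^2}\geq\Lambda(\Sigma)\,.
\]
As in lemma \ref{levels}, counting measure on $\{1-m,\dots,n+m\}$ divided by
$(\sum_{|k|\leq m}\phi_k)^2$ is admissible. Use equality in (\ref{hp1}), and let
first $n$ and then $m$ tend to infinity. \qed

\noindent For $n=100$ and $\Sigma=1$, the choice $v=1$ gives $\Delta>0.93$.
The bound (\ref{old1}) is below $\half$.

\section{Collapse of the Wave Function}\label{collapse}

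\definition Let $P_1,\dots,P_n$ be mutually orthogonal spectral projections of $A$,
and let $\rho$ be a state supported on their sum. The \emph{collapsed state} is
$\bar\rho := \sum_jP_j\rho P_j$, and the \emph{surviving coherence} is
\[
C(\rho) := D\big(R^*(\rho),R^*(\bar\rho)\big)\,.
\]
For a superposition of two eigenvectors, this is the quantity bounded in
(\ref{old2}).

\subsection{Collapse of All States for Unbiased Transfer}

Let $\sigma_0\approx1.17$ be the solution of $\tan\sigma=2\sigma$ in $(0,\pi/2)$,
and define
\begin{equation}\label{gamma}
\Gamma(\sigma) :=
\begin{cases}
\displaystyle\frac12\sqrt{1-\frac{\sin2\sigma}{\sigma}+\frac{\sin^2\sigma}{\sigma^2}}
& \mbox{for } 0<\sigma\leq\sigma_0\,,\\[4mm]
\displaystyle1-\frac{\arctan2\sigma}{2\sigma} & \mbox{for } \sigma\geq\sigma_0\,.
\end{cases}
\end{equation}
Both expressions equal $\half$ at $\sigma_0$.

\begin{theorem}\label{col}
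Let $P_1,\dots,P_n$ be eigenprojections of $A$ whose eigenvalues are at least $g>0$
apart. For every $\Sigma$-measurement of $A$ and every state $\rho$ supported on
$\sum_jP_j$,
\begin{equation}\label{colb}
C(\rho) \leq \Gamma(\pi\Sigma/g)\,.
\end{equation}
For no value of $\Sigma/g$ can the right hand side be replaced by a smaller number
independent of $n$.
\end{theorem}

The collapsed state is the time average of $\rho_t := e^{-itA}\rho\,e^{itA}$.
We first show that the output probabilities of $\rho_t$ vary slowly. We then show
that a slowly varying probability without low frequencies stays close to its
average.

The first step is an error-disturbance relation for Fisher information, of the kind
found in \cite{WU}. We include the short proof.

\begin{lemma}\label{speed}
Let $P$ be a projection, let $s^2$ be the variance of $A$ in $\rho$, and put
$p(t) := \tr(R^*(\rho_t)P)$. For a $\Sigma$-measurement,
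\[
|p'| \leq \frac{2\Sigma s}{\sqrt{\Sigma^2+s^2}}\sqrt{p(1-p)}
\leq 2\Sigma\sqrt{p(1-p)}\,.
\]
\end{lemma}
\proof After purification, we may assume $\rho_t=\ketbra{\psi}$.
Put $\zeta := (P\ten\one-p)V\psi$. Then $\zeta\perp V\psi$ and
$\|\zeta\|^2=p(1-p)$. With $a := \inp{\psi}{A\psi}$, differentiation gives
\[
p' = 2\,\mathrm{Im}\inp{\zeta}{VA\psi} = 2\,\mathrm{Im}\inp{\zeta}{V(A-a)\psi}\,.
\]
Since $P\ten\one$ commutes with $B$, the number $\inp{\zeta}{BV\psi}$ is real.
Hence also $p'=-2\,\mathrm{Im}\inp{\zeta}{Z\psi}$. Combine the two expressions with
weights $\lambda$ and $1-\lambda$. As $V^\dag Z=0$, we obtain
\[
|p'|\leq2\|\zeta\|\sqrt{\lambda^2s^2+(1-\lambda)^2\Sigma^2}\,.
\]
Now take $\lambda=\Sigma^2/(\Sigma^2+s^2)$. \qed

\noindent For two eigenvalues at distance $g$, we have
$p(t)=\bar p+c\cos(gt+\alpha)$ and $s\leq g/2$. The lemma then gives
$|c|\leq\Sigma/\sqrt{g^2+4\Sigma^2}$, which is the first bound in (\ref{old2}).

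The second step is a nonlinear version of Bohr's inequality for functions with a
spectral gap. The method, periodization followed by comparison with an extremal
function, is H\"ormander's \cite{Ho}. The final contradiction is the classical proof
of the Sturm-Hurwitz theorem (see \cite{EN}). With $x_+:=\max(x,0)$, put
\[
m_\sigma(\varphi) := \int_0^1\sin^2\big((\varphi-\sigma x)_+\big)\,dx\,,
\qquad 0\leq\varphi\leq\pi/2\,.
\]

\begin{lemma}\label{bohr}
Let $p(t)=\bar p+\sum_{|\xi|\geq g}c_\xi e^{i\xi t}$ be a real-valued finite sum with
$(p')^2\leq4\Sigma^2p(1-p)$. If $p(0)=\sin^2\varphi$ with $0\leq\varphi\leq\pi/2$,
then $\bar p\geq m_\sigma(\varphi)$, where $\sigma=\pi\Sigma/g$.
\end{lemma}
\proof Rescale time so that $g=\pi$ and $\Sigma=\sigma$.

We first reduce to periodic functions. In terms of $f := 2p-1$, the hypothesis says
that $(f,f'/2\sigma)$ stays in the unit disc. The function
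$\kappa(x) := (\sin(\pi x)/\pi x)^2$ satisfies $\kappa(j)=\delta_{j0}$ for $j\in\Z$,
and
\[
\sum_{j\in\Z}\kappa(x+j)=1\,,\qquad
\gamma := \sup_x\sum_{j\in\Z}|\kappa'(x+j)|<\infty\,.
\]
Its Fourier transform is $\hat\kappa(\omega)=(1-|\omega|/2\pi)_+$.
For an integer $M\geq2$, put
\[
f_M(t) := \sum_{j\in\Z}\kappa\Big(\frac{t}{2M}+j\Big)f(t+2Mj)\,.
\]
This function has period $2M$, with $|f_M|\leq1$ and $f_M(0)=f(0)$.
A term $e^{i\xi t}$ of $f$ contributes $\hat\kappa(2\pi l-2M\xi)$ to the coefficient
of $e^{i\pi lt/M}$ in $f_M$. So these coefficients vanish for $0<|l|<M$, and $f_M$
has mean $2\bar p-1$.

By convexity, $(f_M,f_M'/2\sigma)$ stays in the disc of radius
$r_M := 1+\gamma/(4\sigma M)$. Thus $\half(1+f_M/r_M)$ obeys the differential
inequality. Its mean and its value at $0$ tend to those of $p$ as $M\to\infty$.
Since $m_\sigma$ is continuous, we may assume that $p$ has period $2M$ and that
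$0<p<1$.

Write $p=\sin^2\theta$ with $0<\theta<\pi/2$, so that $|\theta'|\leq\sigma$.
Suppose that $\bar p<m_\sigma(\varphi)$. As $m_\sigma(0)=0$, there is a
$\beta\in[0,\varphi)$ with $m_\sigma(\beta)=\bar p$. Define
\[
\theta_0(t) := \beta-\sigma\,\mathrm{dist}(t,2\Z)\,,\qquad
h := \theta-\theta_0\,,\qquad
u := p-\sin^2\big((\theta_0)_+\big)\,.
\]
The function $\sin^2((\theta_0)_+)$ has period $2$ and mean $\bar p$. Hence $u$ is
orthogonal, over a period $2M$, to $e^{i\pi lt/M}$ for all $|l|<M$.
Furthermore, $u\geq0$ wherever $h\geq0$, and $u\leq0$ wherever $h\leq0$.

On $[j,j+1]$, the function $(-1)^jh$ is nondecreasing. Since
$h(0)=\varphi-\beta>0$, we get $u\geq0$ on $[-1,1]$, and $u(0)>0$.
For $1\leq j\leq2M-2$, monotonicity provides a point $\tau_j\in[j,j+1]$, possibly an
end point, such that
\[
(-1)^j(t-\tau_j)\,u(t)\geq0\qquad\mbox{on } [j,j+1]\,.
\]
Now consider
\[
q(t) := \prod_{j=1}^{2M-2}\sin\frac{\pi(t-\tau_j)}{2M}\,.
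\]
This is a linear combination of the $e^{i\pi lt/M}$ with $|l|<M$, so
$\int_{-1}^{2M-1}qu\,dt=0$. On this interval, the $j$-th factor has the sign of
$t-\tau_j$. Therefore $q\geq0$ on $[-1,1]$, with $q(0)>0$, and $q$ has the sign of
$(-1)^j(t-\tau_j)$ on $[j,j+1]$. The continuous function $qu$ is thus nonnegative,
and positive at $0$. This is a contradiction. \qed

\noindent{\it Proof of theorem \ref{col}:} Optimality is treated in section
\ref{sharp}. For any projection $P$, the function $p$ of lemma \ref{speed} satisfies
the hypotheses of lemma \ref{bohr}, with $\bar p=\tr(R^*(\bar\rho)P)$. Hence
\[
C(\rho)=\sup_P\big(p(0)-\bar p\big)\leq\max_{0\leq\varphi\leq\pi/2}F(\varphi)\,,
\qquad F(\varphi) := \sin^2\varphi-m_\sigma(\varphi)\,.
\]
It remains to show that this maximum is $\Gamma(\sigma)$. We have
\[
F'(\varphi)=\sin2\varphi-\sigma^{-1}\big(\sin^2\varphi-\sin^2((\varphi-\sigma)_+)\big)\,,
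\]
so that $F'(\pi/2)<0$. For $0<\varphi\leq\sigma$, the sign of $F'$ is that of
$2\sigma-\tan\varphi$, and
\[
F(\varphi)=\sin^2\varphi-\frac{\varphi-\sin\varphi\cos\varphi}{2\sigma}\,.
\]
For $\varphi\geq\sigma$, $F$ is the sinusoid $-\half\mathrm{Re}(ze^{2i\varphi})$,
where $z := 1-e^{-i\sigma}\sigma^{-1}\sin\sigma$.

If $\sigma<\sigma_0$, then $F'>0$ on $(0,\sigma]$. The maximum lies inside
$(\sigma,\pi/2)$, so it equals the amplitude $\half|z|=\Gamma(\sigma)$.

If $\sigma\geq\sigma_0$, then $\arctan2\sigma\leq\sigma$. So $F$ increases up to
$\arctan2\sigma$, and then decreases up to $\min(\sigma,\pi/2)$. In case
$\sigma<\pi/2$, the sinusoid $F'$ is nonpositive at both ends of $[\sigma,\pi/2]$.
This interval is shorter than half a period, so $F'\leq0$ throughout.
The maximum is thus $F(\arctan2\sigma)=\Gamma(\sigma)$. \qed

For small $\Sigma$, the bound (\ref{colb}) is asymptotic to $\pi\Sigma/2g$.
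Passing from two branches to arbitrarily many therefore costs only a factor $\pi/2$.
In particular, an accurate measurement collapses all states uniformly in the
dimension. Applying the theorem to $A\ten\one$ shows that this includes states
entangled with a reference system.

The estimate $|p'|\leq2\|Z\|\sqrt{p(1-p)}$ does not use $V^\dag Z=0$. So
(\ref{colb}) also holds for biased measurements, with $\Sigma$ replaced by
$\|BV-VA\|$. This is the worst case of Ozawa's root-mean-square noise \cite{Oz}.

\subsection{Collapse of All States for General Transfer}

The next bound requires neither unbiasedness nor the existence of eigenvectors.

\begin{theorem}\label{gen}
Let $n$ be even, let $S_1,\dots,S_n$ be a Borel partition of $\R$, and put
$P_j := \one_{S_j}(A)$. For every transfer of infidelity $\delta\leq\half$ and every
state $\rho$,
\begin{equation}\label{genb}
C(\rho) \leq 2\Big(1-\frac1n\Big)\sqrt{\delta(1-\delta)}\,.
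\end{equation}
Equality occurs for every even $n$ and every $\delta\in[0,\half]$.
\end{theorem}
\proof Equality is treated in section \ref{sharp}. For a Borel set $S$, consider the
reflections $U_S := 2\,\one_S(A)-\one$ and $W_S := 2\,\one_S(B)-\one$. They satisfy
$\|V^\dag W_SV-U_S\|\leq2\delta$. For a unit vector $\psi$, it follows that
\[
|\inp{W_SV\psi}{VU_S\psi}|
= |1+\inp{\psi}{(V^\dag W_SV-U_S)U_S\psi}| \geq 1-2\delta\,.
\]
The two vector states on the left are thus at trace distance at most
$2\sqrt{\delta(1-\delta)}$. Tracing out the ancilla removes $W_S$, so
\begin{equation}\label{refl}
D\big(R^*(\rho),R^*(U_S\rho U_S)\big)\leq2\sqrt{\delta(1-\delta)}
\end{equation}
for pure $\rho$, and by convexity for all $\rho$.

Let $S$ be the union of $n/2$ of the sets $S_j$, chosen uniformly at random.
Then $U_S=\sum_j\epsilon_jP_j$, with signs that sum to zero. By symmetry,
$\mathbb{E}(\epsilon_j\epsilon_k)=-1/(n-1)$ for $j\neq k$. Therefore
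\[
\rho-\mathbb{E}(U_S\rho U_S)=\frac{n}{n-1}\,(\rho-\bar\rho)\,.
\]
Averaging (\ref{refl}) now gives (\ref{genb}). \qed

\noindent For $n=2$, this is the second bound of (\ref{old2}), without the assumption
that the measurement is nondestructive. An odd number of branches is covered by
adding an empty set to the partition.

\subsection{Sharpness of the Three Bounds}\label{sharp}

\noindent{\it Equality in theorem \ref{HP}.}
Let $K := \spec(A)$, and let $\mu$ be admissible with mass $N := N(K,\Sigma)$.
Let $\CL$ be the real Hilbert space $L^2((1+b^2)\mu)$. For $\phi\in\CL$ and $a\in K$,
put
\[
M(\phi) := \int\begin{pmatrix}1&b\\ b&b^2\end{pmatrix}\phi(b)^2\,\mu(db)\,,\qquad
M_a := \begin{pmatrix}1&a\\ a&a^2+\Sigma^2\end{pmatrix}.
\]
We claim that for each $a\in K$ there is a $\phi\in\CL$ with
\begin{equation}\label{moment}
\int\phi\,d\mu=1\qquad\mbox{and}\qquad M(\phi)\leq M_a\,.
\end{equation}

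Let $\CM$ be the set of real symmetric matrices that dominate $M(\phi)$ for some
$\phi$ with $\int\phi\,d\mu=1$. For $x\in\R^2$, the map $\phi\mapsto x^TM(\phi)x$ is
convex and weakly lower semicontinuous. Also $\tr M(\phi)=\|\phi\|_{\CL}^2$, and balls
in $\CL$ are weakly compact. So $\CM$ is convex and closed.

If $M_a\notin\CM$, some symmetric $Y$ satisfies
$\tr(YM_a)<\inf_{M\in\CM}\tr(YM)$. As $\CM$ is stable under addition of positive
matrices, $Y\geq0$. As $\CM$ consists of positive matrices, we may add a small
multiple of the identity and assume $Y>0$. After scaling,
$(1,b)Y(1,b)^T=|b-w|^2$ for some nonreal $w$. Take $\phi$ proportional to
$|b-w|^{-2}$, with $\int\phi\,d\mu=1$. Then (\ref{adm}) gives
\[
\tr(YM(\phi))=\Big(\int\frac{\mu(db)}{|b-w|^2}\Big)^{-1}
\leq|a-w|^2+\Sigma^2=\tr(YM_a)\,.
\]
This contradiction proves the claim.

The pairs $(a,\phi)$ satisfying (\ref{moment}) form a closed subset of the product of
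$K$ with a ball of $\CL$, which is compact and metrizable in the weak topology.
By the selection theorem of \cite{KR}, we can choose $\phi=\phi_a$ as a Borel function
of $a$. Since $M_a-M(\phi_a)\geq0$, we may write
\[
M_a-M(\phi_a)=\begin{pmatrix}r(a)&r(a)c(a)\\ r(a)c(a)&y(a)\end{pmatrix},
\]
with real Borel functions satisfying $r\geq0$ and $y\geq rc^2$.
(Put $c=0$ where $r=0$.)

Realize $A$ as multiplication by a function $a(x)\in K$ on $\CH=L^2(X)$.
Let $\CE := L^2(\mu)\oplus\CH$. Let $B$ be multiplication by $b$ on the first summand,
and $c(A)$ on the second. With a fixed unit vector $e\in\CH$, define
\[
V\psi := \big(x\mapsto\psi(x)\phi_{a(x)}\big)\oplus\big(e\ten r(A)^{1/2}\psi\big)
\in\CH\ten\CE\,.
\]
The three entries of $M_a$ give
\[
V^\dag V=\one\,,\qquad V^\dag BV=A\,,\qquad (BV)^\dag BV\leq A^2+\Sigma^2\,,
\]
so this is a $\Sigma$-measurement.

The constant function $\eta := N^{-1/2}$ is a unit vector in $L^2(\mu)$, and
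$(\one\ten\bra{\eta})V=N^{-1/2}\one$ by (\ref{moment}). This is one of the Kraus
operators of $R^*$. Hence $R^*$ is a mixture of the identity, with weight $1/N$, and
another channel. It follows that $\Delta\leq\Dcb\leq1-1/N$. \qed

\noindent{\it Optimality in theorem \ref{col}.}
By scaling, take $g=1$, so that $\sigma=\pi\Sigma$. Let $\CE := L^2(\R/2\pi\Z)$ with
normalized measure, and let $B := -i\,d/dx$. Let $\CH\subset\CE$ be spanned by
$e^{ix},\dots,e^{inx}$, and let $A$ be the restriction of $B$ to $\CH$.

Choose orthonormal $e_0,e_1\in\CH$, and a $\varphi$ with
$F(\varphi)=\Gamma(\sigma)$. Put $\theta(x) := (\varphi-\Sigma|x|)_+$ for
$|x|\leq\pi$, and
\[
V\psi := e_1\ten(\psi\sin\theta)+e_0\ten(\psi\cos\theta)\,.
\]
This is an isometry. Since $\theta$ is Lipschitz on the circle,
\[
Z\psi=-i\big(e_1\ten(\psi\,\theta'\cos\theta)-e_0\ten(\psi\,\theta'\sin\theta)\big)\,.
\]
Thus $V^\dag Z=0$ and $\|Z\|\leq\Sigma$, so that we have a $\Sigma$-measurement.

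Take $P := \ketbra{e_1}$ and $\rho := \ketbra{\psi}$, with
$\psi := n^{-1/2}\sum_ke^{ikx}$. Each eigenfunction has modulus one, so
$\tr(R^*(\bar\rho)P)$ is the mean of $\sin^2\theta$, which is $m_\sigma(\varphi)$.
On the other hand, $|\psi|^2$ is the Fej\'er kernel, so
$\tr(R^*(\rho)P)\to\sin^2\varphi$ as $n\to\infty$.
Hence $C(\rho)\to\Gamma(\sigma)$. \qed

\noindent{\it Equality in theorem \ref{gen}.}
Let $\CH=\CE=\C^n$ and $A=B=\mathrm{diag}(1,\dots,n)$, with $j\in S_j$.
Let $Q$ project onto the uniform superposition of the basis vectors.
Choose unit vectors $e_0,e_1$ with $\inp{e_0}{e_1}=1-2\delta$, and put
\[
V\psi := e_1\ten Q\psi+e_0\ten(\one-Q)\psi\,.
\]
If $P=\one_S(A)$ has rank $k$, then
\[
V^\dag\one_S(B)V-P=-2\delta\big(QP(\one-Q)+(\one-Q)PQ\big)
\]
has norm $2\delta\sqrt{k(n-k)}/n$. For even $n$, the infidelity is therefore exactly
$\delta$. For $\rho=Q$ we have $\bar\rho=\one/n$, and
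\[
R^*(\rho)-R^*(\bar\rho)=\Big(1-\frac1n\Big)\big(\ketbra{e_1}-\ketbra{e_0}\big)\,.
\]
This gives equality in (\ref{genb}). \qed

\section{Conclusion}

The disturbance and decoherence bounds (\ref{old1}) and (\ref{old2}) have the
following counterparts beyond two levels.
\begin{itemize}
\item[I] Theorem \ref{HP} gives the least $\Dcb$ for every bounded observable and
every $\Sigma>0$. It also gives the least $\Delta$, unless $A$ has isolated
eigenvalues of finite multiplicity. In that case we do not determine $\Delta$
exactly, although corollary \ref{spin} is asymptotically exact for large spins.
\item[II] Theorem \ref{col} bounds the surviving coherence of all states by the best
possible function of $\Sigma/g$. The bound is approached as the number of branches
grows. We have not found the best bound for a fixed number of branches above two.
\item[III] Theorem \ref{gen} bounds the surviving coherence of all states in terms of
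$\delta$, for destructive measurements as well. It is attained for every even number
of branches.
\end{itemize}

\end{document}
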